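\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bI}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Sharp rates for nonstationary heterochaos baker maps]
{Sharp memory loss and normal approximation for nonstationary heterochaos baker maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A25; Secondary 37A50, 60F05}
\thanks{{\it Keywords}: heterochaos baker map, nonstationary dynamical system, memory loss, Wasserstein distance}

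\begin{abstract}
We consider compositions of heterochaos baker maps along an arbitrary sequence of parameters. We determine the rate of memory loss for H\"older densities, up to a constant factor that does not depend on the sequence (Theorem~\ref{thm:ml}). We characterize the sequences that satisfy an exponential functional correlation bound (Theorem~\ref{thm:fcb}). For these sequences we prove the multivariate central limit theorem (CLT) with the optimal error $O(\lambda_{\min}^{-1/2})$ in every Wasserstein-$p$ distance, where $\lambda_{\min}$ is the least eigenvalue of the covariance matrix and no growth condition is imposed (Theorem~\ref{thm:clt}). For every other sequence in a compact set of parameters, the CLT fails for some Lipschitz observables (Theorem~\ref{thm:fail}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the law of evolution of a system changes with time, the iterates of one map are replaced by compositions $T_{1,n}=T_n\circ\cdots\circ T_1$. Two basic questions are how quickly such compositions forget the initial distribution, and how close sums of observations along orbits are to being Gaussian. For expanding maps much is known \cite{CR07,DH25}. In particular, Dolgopyat and Hafouta \cite{DH25} showed for real-valued observables that the CLT error in the Wasserstein-$p$ distance is at most a constant divided by the standard deviation, however slowly the latter grows. Beyond uniform expansion, memory loss for intermittent maps was studied in \cite{KL21}. Recently Hafouta and Lepp\"anen \cite{HL26} derived the Wasserstein-$2$ rate $O(N^{-1/2})$ for real-valued sums from functional correlation bounds.

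This paper concerns the heterochaos baker maps $f_a$, $0<a<\frac1M$, of \cite{STY21,TY25}. They are piecewise affine, partially hyperbolic maps of the square. The center is mostly expanding for $a<\frac1{2M}$, mostly neutral for $a=\frac1{2M}$, and mostly contracting for $a>\frac1{2M}$. For a single map, correlations of H\"older functions decay exponentially if $a\ne\frac1{2M}$ (Takahasi \cite{T25}; see also \cite{AB26}), and like $n^{-3/2}$ if $a=\frac1{2M}$ (Takahasi and Tsujii \cite{TT26}). Related iterated function systems appear in \cite{HK22}.

The work closest to ours is that of Lepp\"anen and Takahasi \cite{LT26}. They treated compositions of maps $T_k=f_{a_k}$ under the admissibility condition
\begin{equation}\label{eq:adm}
\max\Bigl\{0,\frac{4M\overline a-1}{4M^2\overline a}\Bigr\}<\underline a\le\overline a<\frac1{2M},
\qquad \underline a=\inf_k a_k,\quad \overline a=\sup_k a_k,
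\end{equation}
and remarked on an extension allowing a set of exceptional times of density zero. Using Gibbs--Markov induced maps, they proved
\begin{itemize}
\item exponential memory loss for H\"older densities;
\item a functional correlation bound of order $(i+1)e^{-c\sqrt{j-i}}$ across a time gap $[i,j]$, whose stretched exponential rate they expected not to be optimal;
\item a Wasserstein-$1$ error in the multivariate CLT of order
\[N\lambda_{\min}^{-3/2}\max\{1,\log\lambda_{\min}\}(1+\log^4N)+\lambda_{\min}^{-1/2}.\]
\end{itemize}
Fleming-V\'azquez and Wang \cite{FW26} used the second result to obtain rates in the weak invariance principle.

Our aim is to find the optimal form and the exact range of validity of these three statements. For memory loss we give matching upper and lower bounds for \emph{every} sequence in $(0,\frac1M)$. The loss is exponential whenever $0<\underline a\le\overline a<\frac1{2M}$. It has order $n^{-3/4}$ at the neutral parameter, and order $n^{-1/4}$ in the mostly contracting regime, although correlations decay exponentially there.

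For the other two statements, what matters is that the averages of $a_k$ over long time intervals stay away from $0$ and $\frac1{2M}$. Under this condition we prove an exponential functional correlation bound with no factor $i+1$. We also remove the first term of the CLT bound altogether, and do so in all Wasserstein-$p$ distances. The condition is necessary for the correlation bound. For sequences in a compact subset of $(0,\frac1M)$ it is also necessary for the CLT.

We use no inducing. The maps insert and remove digits in the base-$M$ expansion of the central coordinate, which is the mechanism behind their relation to the Dyck shift \cite{TY25}. The position of each digit performs a random walk with absorption. This walk was used in \cite{TT26} for the single neutral map, and our treatment of memory loss develops that idea. For the CLT we group terms into blocks of bounded variance as in \cite{DH25}, measure dependence by resampling as in \cite{Wu05,Ch08}, and apply a Wasserstein bound of the type found in \cite{Bo20,FK23}.

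\subsection*{Organization of the paper}
Sections~\ref{sec:def} and~\ref{sec:results} contain the definitions and the results. In Section~\ref{sec:dyn} we express orbits through independent random variables. Memory loss is treated in Section~\ref{sec:ml}, the functional correlation bound in Section~\ref{sec:fcb}, and the CLT in Section~\ref{sec:clt}. Section~\ref{sec:fail} constructs the non-Gaussian limits. Appendix~\ref{sec:app} proves the abstract Wasserstein bound used in Section~\ref{sec:clt}.

\subsection{The heterochaos baker map}\label{sec:def}
Fix an integer $M\ge2$. Let $X=[0,1]^2$, with coordinates $x=(x_u,x_c)$ and Lebesgue measure $m$. For $a\in(0,\frac1M)$, and with $i$ ranging over $\{0,\dots,M-1\}$, set
\begin{equation}\label{eq:map}
f_a(x)=\begin{cases}
\bigl(\frac{x_u-ia}{a},\frac{x_c+i}{M}\bigr)&\text{if } ia\le x_u<(i+1)a,\\[1mm]
\bigl(\frac{x_u-Ma}{1-Ma},Mx_c-i\bigr)&\text{if } x_u\ge Ma,\ i\le Mx_c<i+1.
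\end{cases}
\end{equation}
In the second case we take $i=M-1$ when $x_c=1$. Each $f_a$ preserves $m$.

Throughout, $(a_k)_{k\ge1}$ is a sequence in $(0,\frac1M)$, $T_k=f_{a_k}$, and $T_{1,0}$ is the identity. We put
\[
\alpha_k=Ma_k,\qquad\beta_k=1-Ma_k,\qquad A_n=\sum_{k=1}^n\alpha_k,\qquad b_n=n-2A_n .
\]
Thus $\alpha_k$ and $\beta_k$ are the areas on which $T_k$ contracts and expands the center. The mean logarithmic central expansion of $T_{1,n}$ is $b_n\log M$.

\subsection{Statements of results}\label{sec:results}
Fix $\theta\in(0,1]$. For $g\colon X\to\bR^d$, let $|g|_\theta$ be its $\theta$-H\"older seminorm with respect to Euclidean distances, and let $\|g\|_\theta=\|g\|_\infty+|g|_\theta$. The total variation $|\nu|$ of an absolutely continuous signed measure $\nu$ is the $L^1(m)$ norm of its density.

Define $v_0(j)=M^{-\theta j}$ for $j\ge0$, and for $n\ge1$ let
\begin{equation}\label{eq:rec}
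\begin{aligned}
v_n(0)&=(\alpha_na_n^\theta+\beta_n^{1+\theta})\,v_{n-1}(0),\\
v_n(1)&=\alpha_na_n^\theta\,v_{n-1}(0)+\beta_nv_{n-1}(2),\\
v_n(j)&=\alpha_nv_{n-1}(j-1)+\beta_nv_{n-1}(j+1)\qquad(j\ge2).
\end{aligned}
\end{equation}
Set
\[\Delta_n=\Bigl(\sum_{j\ge0}v_n(j)^2\Bigr)^{1/2}.\]

\begin{thm}[Exact order of memory loss]\label{thm:ml}
There is $C>0$, depending only on $M$ and $\theta$, such that for every sequence in $(0,\frac1M)$ and every $n\ge1$ the following hold.
\begin{itemize}
\item[(a)] If $\mu_1,\mu_2$ are probability measures with $|d\mu_i/dm|_\theta\le L$, then
\[|(T_{1,n})_*\mu_1-(T_{1,n})_*\mu_2|\le CL\Delta_n.\]
\item[(b)] Some probability measure $\mu_1$ with $|d\mu_1/dm|_\theta\le1$ satisfies
\[|(T_{1,n})_*\mu_1-(T_{1,n})_*m|\ge C^{-1}\Delta_n.\]
If $\theta=1$, the density $(1+x_u+x_c)/2$ works for all sequences and all $n$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:rates}\
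\begin{itemize}
\item[(a)] $\Delta_n\to0$ if and only if $\sum_k\alpha_k=\infty$ and at least one of $\sum_k\alpha_k\beta_k$ and $\sup_nb_n$ is infinite.
\item[(b)] $\Delta_n\to0$ exponentially fast if and only if
\[\liminf_{n\to\infty}\frac{A_n}n>0\quad\text{and}\quad\liminf_{n\to\infty}\frac1n\max_{0\le k\le n}b_k>0.\]
\item[(c)] If $0<\underline a\le\overline a\le\frac1{2M}$, then $\Delta_n=O(n^{-3/4})$. This is the exact order if $a_k=\frac1{2M}$ for all $k$.
\item[(d)] If $0<\underline a\le\overline a<\frac1M$, then $\Delta_n=O(n^{-1/4})$. This is the exact order if in addition $\limsup_nb_n/n<0$.
\end{itemize}
\end{cor}

We call $(a_k)$ {\it hyperbolic on average} if there are $\delta>0$ and $K\ge0$ for which one of the following two conditions holds:
\begin{align}
\delta(n-k)-K\le A_n-A_k&\le(\tfrac12-\delta)(n-k)+K&&\text{for all }0\le k\le n,\tag{E}\label{E}\\
A_n-A_k&\ge(\tfrac12+\delta)(n-k)-K&&\text{for all }0\le k\le n.\tag{C}\label{C}
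\end{align}
This class contains all sequences with $0<\underline a\le\overline a<\frac1{2M}$, and hence all sequences satisfying \eqref{eq:adm}. It also contains all sequences with $\underline a>\frac1{2M}$, and all periodic sequences whose mean is not $\frac1{2M}$.

From now on, $\mu$ is a probability measure on $X$ with a $\theta$-H\"older density $\rho$, which may vanish. For $F\colon X^n\to\bR$, let $|F|_\theta$ be the supremum of the $\theta$-H\"older seminorms of $F$ in one variable, the others being fixed. Put $\|F\|_\theta=\|F\|_\infty+|F|_\theta$.

\begin{thm}[Exponential functional correlation bound]\label{thm:fcb}
Let $(a_k)$ be hyperbolic on average. There are $C,c>0$, depending only on $M,\theta,\delta,K,\|\rho\|_\theta$, with the following property. For all integers $1\le l<n$ and $0\le i_1<\dots<i_n$, and all $F\colon X^n\to\bR$ with $\|F\|_\theta<\infty$, the function
\[H(x,y)=F(T_{1,i_1}(x),\dots,T_{1,i_l}(x),T_{1,i_{l+1}}(y),\dots,T_{1,i_n}(y))\]
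satisfies
\begin{equation}\label{eq:fcb}
\Bigl|\int H(x,x)\,d\mu(x)-\iint H(x,y)\,d\mu(x)\,d\mu(y)\Bigr|\le C\|F\|_\theta\,e^{-c(i_{l+1}-i_l)}.
\end{equation}
Conversely, if a sequence in $(0,\frac1M)$ has this property for $\mu=m$ and some $C,c>0$, then it is hyperbolic on average.
\end{thm}

Let $g_k\colon X\to\bR^d$, $k\ge0$, satisfy $\|g_k\|_\theta\le L$. On $(X,\mu)$ consider
\[
S_N=\sum_{k=0}^{N-1}\Bigl(g_k\circ T_{1,k}-\int g_k\circ T_{1,k}\,d\mu\Bigr),\qquad\Sigma_N=\int S_NS_N^{\mathrm T}\,d\mu .
\]
When the least eigenvalue $\lambda_{\min}(N)$ of $\Sigma_N$ is positive, put $W_N=\Sigma_N^{-1/2}S_N$. Let $Z$ be a standard normal vector in $\bR^d$. The Wasserstein distance $\cW_p(W,Z)$ is the infimum of $(\bE|W-Z|^p)^{1/p}$ over all couplings of the two laws.

\begin{thm}[Optimal error in the multivariate CLT]\label{thm:clt}
Let $(a_k)$ be hyperbolic on average and let $1\le p<\infty$. There is $C>0$, depending only on $p,M,\theta,\delta,K,\|\rho\|_\theta$, such that whenever $\lambda_{\min}(N)>0$,
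\[\cW_p(W_N,Z)\le C\,d^{3/4}L\,\lambda_{\min}(N)^{-1/2}.\]
In particular, the CLT holds as soon as $\lambda_{\min}(N)\to\infty$.
\end{thm}

The order $\lambda_{\min}^{-1/2}$ cannot be improved for any such sequence (Remark~\ref{rem:opt}). We make no such claim for the power of $d$. For comparison, the CLT of \cite{LT26} requires $\lambda_{\min}(N)$ to grow faster than $N^{2/3}\log^{10/3}N$. For the compositions of nearby maps in \cite[Theorem~1.4]{LT26}, where $\lambda_{\min}(N)$ is shown to grow linearly, the rate $O(N^{-1/2}\log^5N)$ in $\cW_1$ becomes $O(N^{-1/2})$ in every $\cW_p$.

The last result shows that the hypothesis of Theorem~\ref{thm:clt} cannot be dropped, and that variance of linear size is no substitute for it.

\begin{thm}[Failure of the CLT]\label{thm:fail}
Let $\mu=m$ and $d=1$.
\begin{itemize}
\item[(a)] Suppose that $0<\underline a\le\overline a<\frac1M$ and that $(a_k)$ is not hyperbolic on average. Then there are observables $g_k$ with uniformly bounded Lipschitz norms, and times $N_r\to\infty$, such that $\Sigma_{N_r}\to\infty$ and $W_{N_r}$ converges in law to a non-Gaussian limit. If $a_k=\frac1{2M}$ for all $k$, one can take $g_k$ independent of $k$ and $N_r=r$.
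\item[(b)] For some sequence with values in $\{\frac1{3M},\frac2{3M}\}$, the first conclusion of {\rm(a)} holds with $\liminf_r\Sigma_{N_r}/N_r>0$.
\end{itemize}
\end{thm}

For sequences that are not hyperbolic on average, we do not determine which individual observables obey the CLT, or at what rate.

\section{Dynamics of nonstationary heterochaos baker maps}\label{sec:dyn}

The main result of this section is Proposition~\ref{prop:rep}. The tools for its proof, developed in Sections~\ref{sec:digits} and~\ref{sec:inv}, apply to every sequence of parameters.

We write $x^k=(x_u^k,x_c^k)=T_{1,k}(x)$ and regard these points as random variables on $(X,m)$. We discard the null set on which $x_u=1$ or $x_c$ is an $M$-adic rational. The remaining set is invariant under all maps used below. Positive constants $C,c$ may change from line to line, and have the dependence allowed in the statement being proved. For random vectors and matrices, $\|\cdot\|_p$ is the $L^p$ norm of the Euclidean or Hilbert--Schmidt norm.

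\subsection{Representation by independent variables}
Let $\zeta=(\zeta_i)$ be a sequence of independent random elements, and $\zeta'$ an independent copy. For a bounded function $Y$ of $\zeta$ put
\[\nabla_iY=Y(\zeta)-Y(\zeta^{(i)}),\]
where $\zeta^{(i)}$ is $\zeta$ with $\zeta_i$ replaced by $\zeta_i'$. The $i$th increment of the Doob martingale of $Y$ is $\bE[\nabla_iY\mid\zeta_j,\,j\le i]$.

Burkholder's inequality \cite{Bu88} states that martingale differences $D_i$ in a Hilbert space satisfy $\|\sum D_i\|_p\le C_p\|(\sum|D_i|^2)^{1/2}\|_p$ for $p\ge2$, with $C_p$ depending only on $p$. Hence
\begin{equation}\label{eq:burk}
\|Y-\bE Y\|_p\le C_p\Bigl(\sum_i\|\nabla_iY\|_p^2\Bigr)^{1/2}\qquad(p\ge2).
\end{equation}
For real-valued $Y,\tilde Y$, orthogonality of the increments gives
\begin{equation}\label{eq:cov}
|\Cov(Y,\tilde Y)|\le\sum_i\|\nabla_iY\|_2\|\nabla_i\tilde Y\|_2.
\end{equation}

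\begin{prop}\label{prop:rep}
Let $(a_k)$ be hyperbolic on average and let $N\ge1$. There are independent random elements $\zeta_0,\dots,\zeta_{N+1}$ and functions $z_0,\dots,z_N$ of them such that $(z_0,\dots,z_N)$ has the law of $(x^N,\dots,x^0)$ in case \eqref{E}, and of $(x^0,\dots,x^N)$ in case \eqref{C}. Moreover, with $C,c$ depending only on $M,\theta,\delta,K$:
\begin{itemize}
\item[(a)] if $i\le k$, and $z_k',z_k''$ are obtained from $z_k$ by assigning two arbitrary fixed values to $(\zeta_0,\dots,\zeta_i)$, then $\bE|z_k'-z_k''|^\theta\le Ce^{-c(k-i)}$;
\item[(b)] if $i\ge k$, any change of $(\zeta_j)_{j>i}$ moves $z_k$ by at most $Ce^{-c(i-k)}$.
\end{itemize}
\end{prop}

\subsection{Digits and their weights}\label{sec:digits}
Let $\omega_j(t)$ be the $j$th base-$M$ digit of $t$. If $x^{k-1}$ falls under the first case of \eqref{eq:map} for $T_k$, with index $i$, put $\eta_k=i$ and $\ve_k=-1$. In this case step $k$ {\it inserts} the digit $i$ at the front of the expansion of the central coordinate. Otherwise put $\eta_k=*$ and $\ve_k=1$. In this case step $k$ {\it removes} the first digit.

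The first coordinate evolves by full affine branches. Therefore $x_c,\eta_1,\dots,\eta_n,x_u^n$ are independent, $x_u^n$ is uniform, and $\bP(\ve_k=-1)=\alpha_k$. Given the signs $\ve_1,\dots,\ve_n$, the digits of $x_c$, the digits inserted up to step $n$, and $x_u^n$ are independent and uniform. The walk
\[s_n=\ve_1+\dots+\ve_n\]
has mean $b_n$ and variance $4\sum_{k\le n}\alpha_k\beta_k\le n$.

The symbols $\eta_1,\dots,\eta_n$ confine $x_u$ to an interval of length
\begin{equation}\label{eq:ell}
\ell_n=\prod_{k\le n,\ \ve_k=-1}a_k\prod_{k\le n,\ \ve_k=1}\beta_k\le e^{-A_n/2}.
\end{equation}
The inequality holds because $\max\{a_k,\beta_k\}\le1-\alpha_k/2$.

Give the {\it weight} $M^{-i}$ to the $i$th digit of $x_c$, and the weight $\ell_k$ to a digit inserted at step $k$. For $j\ge1$, let $w_n(j)$ be the weight of the digit occupying position $j$ at time $n$. Put $w_n(0)=\ell_n$. These numbers depend only on $\ve_1,\dots,\ve_n$. Conditioning on $\ve_n$ and comparing with \eqref{eq:rec}, we find
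\[v_n(j)=\bE[w_n(j)^\theta]\qquad(j\ge0).\]
Since $\alpha_ka_k^\theta+\beta_k^{1+\theta}\ge\alpha_k^2/M+(1-\alpha_k)^2\ge e^{-C\alpha_k}$, we have
\begin{equation}\label{eq:v0}
e^{-CA_n}\le v_n(0)\le e^{-\theta A_n/2}.
\end{equation}

The digit in position $i$ at time $k$ is in position $j$ at time $n$ with probability
\[P_{k,n}(i,j)=\bP\bigl(s_l-s_k<i\text{ for }k\le l\le n,\ \ s_n-s_k=i-j\bigr).\]
Sorting digits by their origin gives, for $j\ge1$,
\begin{equation}\label{eq:exp}
v_n(j)=\sum_{i\ge1}M^{-\theta i}P_{0,n}(i,j)+\sum_{k=1}^n\kappa_kP_{k,n}(1,j),
\end{equation}
where $\kappa_k=\bE[\ell_k^\theta\mathbf 1_{\{\ve_k=-1\}}]$. Every insertion divides the length in \eqref{eq:ell} by at least $M$. Hence
\begin{equation}\label{eq:kappa}
\sum_{k>l}\kappa_k\le\bE[\ell_l^\theta]\sum_{i\ge1}M^{-\theta i}\le Ce^{-\theta A_l/2}\qquad(l\ge0).
\end{equation}

\begin{lemma}\label{lem:sum}
If $n\ge1$ and $l\ge0$ are integers with $\max_{0\le k\le n}b_k\ge2l$, then
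\[\sum_{j\ge0}v_n(j)\le C\bigl(e^{-l^2/(2n)}+e^{-\theta A_l/2}\bigr),\]
where $C$ depends only on $M$ and $\theta$.
\end{lemma}

\begin{proof}
Choose $t\le n$ with $b_t\ge2l$. Then $t\ge l$, and Hoeffding's inequality gives $\bP(s_t\le l)\le e^{-l^2/(2n)}$. For $i,k\le l$, the total masses of $P_{0,n}(i,\cdot)$ and $P_{k,n}(1,\cdot)$ are at most $\bP(s_t\le l)$; for the latter we use $s_k\le l$. This bounds the terms of \eqref{eq:exp} with $i\le l$ or $k\le l$, summed over $j$. The other terms and $v_n(0)$ are bounded by \eqref{eq:kappa}, \eqref{eq:v0} and $M^{-l}\le e^{-A_l/2}$.
\end{proof}

\subsection{Inverse branches}\label{sec:inv}
Let $\gamma_1,\gamma_2,\dots$ be independent, with $\bP(\gamma_k=*)=\alpha_k$ and $\bP(\gamma_k=i)=\beta_k/M$ for $0\le i<M$. Define random maps
\[
\Gamma_k(y)=\begin{cases}
\bigl(a_k(\omega_1(y_c)+y_u),\,My_c-\omega_1(y_c)\bigr)&\text{if }\gamma_k=*,\\
\bigl(\alpha_k+\beta_ky_u,\,(i+y_c)/M\bigr)&\text{if }\gamma_k=i.
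\end{cases}
\]
Write $\Gamma_{k,n}=\Gamma_k\circ\cdots\circ\Gamma_n$, which is the identity if $k>n$.

\begin{lemma}\label{lem:inv}\
\begin{itemize}
\item[(a)] Let $y$ have law $m$ and be independent of $(\gamma_k)$. Then $x=\Gamma_{1,n}(y)$ has law $m$. For $k\le n$ we have $x^k=\Gamma_{k+1,n}(y)$, and $\ve_k=-1$ exactly when $\gamma_k=*$. Consequently $(T_{1,n})_*(\psi m)$ has the density
\[\cL_n\psi(y)=\bE\,\psi(\Gamma_{1,n}(y)),\]
where the expectation is over $(\gamma_k)$.
\item[(b)] There are $o_n\in\bR^2$ and $e_n(j)\in\{(1,0),(0,1)\}$, depending only on $\gamma_1,\dots,\gamma_n$, such that
\begin{equation}\label{eq:aff}
\Gamma_{1,n}(y)=o_n+(\ell_ny_u,0)+\sum_{j\ge1}w_n(j)\,\omega_j(y_c)\,e_n(j).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Each of the $M+1$ possible maps $\Gamma_k$ is injective, has constant Jacobian, and satisfies $T_k\circ\Gamma_k=\mathrm{id}$. Their images partition $X$, and each map is chosen with probability equal to the area of its image. This proves (a).

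Formula \eqref{eq:aff} is clear for $n=0$. Substitute $\Gamma_n(y)$ into the formula for $n-1$. If $\gamma_n=*$, the coefficient of $y_u$ becomes $a_n\ell_{n-1}=\ell_n$, the first digit receives the coefficient $(\ell_n,0)$, and the old digit coefficients move one place to the right. Otherwise the coefficient of $y_u$ becomes $\beta_n\ell_{n-1}=\ell_n$, the first digit term is absorbed into $o_n$, and the other coefficients move one place to the left. These are the rules obeyed by the weights.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rep}}
Conditions \eqref{E} and \eqref{C} pass to shifts of the sequence, with the same constants.

Assume \eqref{E}. By \eqref{eq:aff}, and Lemma~\ref{lem:sum} with $l=\max\{0,\lfloor\delta n-K\rfloor\}$, any two points $y,y'$ satisfy
\begin{equation}\label{eq:contr}
\bE|\Gamma_{1,n}(y)-\Gamma_{1,n}(y')|^\theta\le M\sum_{j\ge0}v_n(j)\le Ce^{-cn}.
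\end{equation}
Let $\zeta_0$ have law $m$, let $\zeta_i=\gamma_{N+1-i}$ for $1\le i\le N$, and let $\zeta_{N+1}$ be constant. Put $z_k=\Gamma_{N-k+1,N}(\zeta_0)$. Lemma~\ref{lem:inv} identifies the law of $(z_k)$. For $i\le k$ we have $z_k=\Gamma_{N-k+1,N-i}(z_i)$, so (a) is \eqref{eq:contr} for a shifted sequence. Part (b) holds because $z_k$ depends only on $\zeta_0,\dots,\zeta_k$.

Assume \eqref{C}. Take $\zeta_0=x_c$, $\zeta_i=\eta_i$ for $1\le i\le N$, $\zeta_{N+1}=x_u^N$, and $z_k=x^k$. Then $x_c^k$ depends only on $(\zeta_j)_{j\le k}$, and $x_u^k$ only on $(\zeta_j)_{j>k}$. Part (b) follows from \eqref{eq:ell} for a shifted sequence. For (a), note that the first $\max\{0,s_i-s_k\}$ digits of $x_c^k$ were inserted after time $i$. Hence
\[|z_k'-z_k''|\le M^{-\max\{0,s_i-s_k\}}.\]
Since $\bE(s_i-s_k)\ge2\delta(k-i)-2K$, Hoeffding's inequality gives (a). \qed

\section{Loss of memory for arbitrary sequences of parameters}\label{sec:ml}

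\subsection{Proof of Theorem~\ref{thm:ml}}
Regard $\cL_n\psi(y)$ as a function of the independent variables $y_u,\omega_1(y_c),\omega_2(y_c),\dots$. By \eqref{eq:aff}, changing $y_u$ changes it by at most $|\psi|_\theta v_n(0)$, and changing the $j$th digit changes it by at most $M|\psi|_\theta v_n(j)$. Put $h_\psi=\cL_n\psi-\int\psi\,dm$. Then \eqref{eq:burk} gives
\begin{equation}\label{eq:L4}
\|h_\psi\|_{L^4}\le C|\psi|_\theta\Delta_n.
\end{equation}
This proves (a).

For (b), it suffices to find $\psi$ with
\begin{equation}\label{eq:goal}
|\psi|_\theta\le C\quad\text{and}\quad\|h_\psi\|_{L^2}\ge c\Delta_n.
\end{equation}
Indeed, passing to the real or imaginary part, we may assume that $\psi$ is real. H\"older's inequality and \eqref{eq:L4} give $\|h_\psi\|_{L^1}\ge\|h_\psi\|_{L^2}^3\|h_\psi\|_{L^4}^{-2}\ge c\Delta_n$. We then use the density $1+(\psi-\int\psi\,dm)/(2|\psi|_\theta)$.

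\smallskip\noindent{\it Case 1: $\theta=1$.}
Take $\psi=x_u+x_c$. By \eqref{eq:aff}, $\cL_n\psi$ is a constant plus $v_n(0)y_u+\sum_{j\ge1}v_n(j)\omega_j(y_c)$. Its variance is at least $\Delta_n^2/12$. This proves \eqref{eq:goal}, and also the assertion about the density $(1+\psi)/2$.

\smallskip\noindent{\it Case 2: $\theta<1$.}
Put $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\varphi=\ee-1$. Define $\psi_0(x)=\ell_n^\theta\varphi(x_u^n)$ and
\[
\psi_1(x)=\sum_{i\ge1}M^{-\theta i}\varphi(M^{i-1}x_c)+\sum_{k\le n,\ \ve_k=-1}\ell_k^\theta\,\varphi\Bigl(\frac{\eta_k+x_u^k}M\Bigr).
\]

We first check H\"older continuity. For an interval $J$, let $\varphi_J(t)=|J|^\theta\varphi((t-\inf J)/|J|)$ on $J$, and $\varphi_J=0$ elsewhere. Since $\varphi(0)=\varphi(1)=0$,
\[|\varphi_J(t)-\varphi_J(t')|\le2\pi\min\{|J|^\theta,|J|^{\theta-1}|t-t'|\}.\]
The function $\psi_0$ is a sum of functions $\varphi_J(x_u)$ over disjoint intervals. The first sum in $\psi_1$ is $M^{-\theta}\sum_J\varphi_J(x_c)$, taken over all $M$-adic intervals. The second is $M^{-\theta}\sum_J\varphi_J(x_u)$, taken over the intervals of length $M\ell_k$ obtained by prescribing $\eta_1,\dots,\eta_{k-1}$ and requiring $\ve_k=-1$, for $k\le n$. In each family, the lengths of successive intervals containing a given point decrease by a factor of at least $M$. Only intervals containing $t$ or $t'$ contribute to the difference of the values at $t$ and $t'$. Summing two geometric series, we get $|\psi_0|_\theta+|\psi_1|_\theta\le C$.

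Clearly $\cL_n\psi_0(y)=v_n(0)\varphi(y_u)$, so $\|h_{\psi_0}\|_{L^2}=v_n(0)$. We claim that
\begin{equation}\label{eq:coef}
\Bigl|\int\psi_1(x)\,\ee(-\omega_j(x_c^n)/M)\,dm(x)\Bigr|\ge\frac14v_n(j)\qquad(j\ge1).
\end{equation}
The functions $\ee(\omega_j(y_c)/M)$ are orthonormal and have mean zero. So \eqref{eq:coef} and Bessel's inequality give $\|h_{\psi_1}\|_{L^2}^2\ge\frac1{16}\sum_{j\ge1}v_n(j)^2$. Then one of $\psi_0,\psi_1$ satisfies \eqref{eq:goal}.

To prove the claim, condition on $\ve_1,\dots,\ve_n$. Each term of $\psi_1$ has the form $w^\theta\varphi((\omega+t)/M)$. Here $\omega$ is an original or inserted digit, $w$ is its weight, and $t\in[0,1]$ does not depend on $\omega$. The average of this term over $\omega$ is the constant $-w^\theta$. Hence the only term that contributes to \eqref{eq:coef} is the one whose digit is in position $j$ at time $n$. Its conditional contribution is
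\[w_n(j)^\theta\,\bE[\ee(t/M)\mid\ve_1,\dots,\ve_n].\]

For this term we can write $t=a(\eta+t')$, where $0<a\le\frac1M$ and $\eta$ is a uniform digit independent of $t'\in[0,1]$. Indeed, if $\omega$ is original or is inserted at step $n$, then $t$ is uniform and we take $a=\frac1M$. If $\omega$ is inserted at a step $k<n$, its survival forces $\ve_{k+1}=-1$, so that $t=a_{k+1}(\eta_{k+1}+x_u^{k+1})$. The average of $\ee(t/M)$ over $\eta$ equals
\[
\ee\Bigl(\frac aM\Bigl(t'+\frac{M-1}2\Bigr)\Bigr)\cdot\frac1M\sum_{\eta=0}^{M-1}\cos\Bigl(\frac{2\pi a}M\Bigl(\eta-\frac{M-1}2\Bigr)\Bigr).
\]
The first factor has argument in $[0,3\pi/4]$, and the second is at least $\cos(\pi/4)$. After a rotation through the fixed angle $-3\pi/8$, the real part is at least $\cos(3\pi/8)\cos(\pi/4)>\frac14$. Averaging over $t'$ and the signs proves \eqref{eq:coef}. \qed

\subsection{Proof of Corollary~\ref{cor:rates}}
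The characteristic function of $\ve_l$ has squared modulus $1-4\alpha_l\beta_l\sin^2t$. By Fourier inversion,
\begin{equation}\label{eq:spread}
\|P_{k,n}(i,\cdot)\|_{\ell^2}^2\le\max_j\bP(s_n-s_k=j)\le C\Bigl(1+\sum_{l=k+1}^n\alpha_l\beta_l\Bigr)^{-1/2}.
\end{equation}
In the other direction, suppose that $P_{0,n}(i,\cdot)$ gives mass at least $h$ to a set of at most $J$ points. Then \eqref{eq:exp} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:low}
\Delta_n\ge M^{-\theta i}hJ^{-1/2}.
\end{equation}

\noindent\textbf{(a)} By \eqref{eq:v0}, $v_n(0)\to0$ exactly when $\sum\alpha_k=\infty$. By \eqref{eq:exp}, \eqref{eq:kappa} and dominated convergence, $\sum_{j\ge1}v_n(j)^2\to0$ provided that $\|P_{k,n}(i,\cdot)\|_{\ell^2}\to0$ for all $k,i$. If $\sum\alpha_k\beta_k=\infty$, this follows from \eqref{eq:spread}.

If $\sum\alpha_k\beta_k<\infty$, then $s_n-b_n$ converges almost surely. When $\sup b_n=\infty$, every digit is eventually removed, so the total mass of $P_{k,n}(i,\cdot)$ tends to zero. When $\sup b_n<\infty$, there is $i$ such that, with probability at least $\frac12$, both $s_n<i$ and $|s_n-b_n|<i$ hold for all $n$. Then \eqref{eq:low} bounds $\Delta_n$ away from zero.

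\smallskip\noindent\textbf{(b)} Sufficiency follows from Lemma~\ref{lem:sum} with $l=\lfloor cn\rfloor$ for a small $c>0$. The first condition is necessary by \eqref{eq:v0}. For the second, take $i=\lceil\max_{0\le k\le n}b_k+2\sqrt n\rceil$. By Kolmogorov's maximal inequality, \eqref{eq:low} holds with $h=\frac34$ and $J=n+1$. Exponential decay therefore forces $i\ge cn$ for all large $n$.

\smallskip\noindent\textbf{(c)} Let $t=\lfloor(k+n)/2\rfloor$. The walk dominates the simple symmetric random walk. By the reflection principle, $P_{k,t}(i,\cdot)$ has total mass at most $Ci(1+t-k)^{-1/2}$. The Markov property at time $t$ and \eqref{eq:spread} give
\[\|P_{k,n}(i,\cdot)\|_{\ell^2}\le Ci(1+n-k)^{-3/4}.\]
Since $\underline a>0$, both $\kappa_k$ and $v_k(0)$ decay exponentially. The upper bound now follows from \eqref{eq:exp}.

For the symmetric walk, $P_{0,n}(1,\cdot)$ has mass at least $c_0n^{-1/2}$ for some $c_0>0$. By optional stopping, $\sum_jjP_{0,n}(1,j)=1$. So \eqref{eq:low} holds with $i=1$, $h=c_0n^{-1/2}/2$ and $J=2\sqrt n/c_0$.

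\smallskip\noindent\textbf{(d)} The upper bound follows in the same way from \eqref{eq:spread} and \eqref{eq:exp}. If $\limsup b_n/n<0$, then $s_n\to-\infty$ almost surely, so $\bP(\sup_ns_n<i)\ge\frac12$ for some $i$. Also $\bP(|s_n-b_n|\le2\sqrt n)\ge\frac34$. Apply \eqref{eq:low} with $h=\frac14$ and $J=4\sqrt n+1$. \qed

\section{Proof of Theorem~\ref{thm:fcb}}\label{sec:fcb}

\subsection{The exponential bound}
First let $\mu=m$, and apply Proposition~\ref{prop:rep} with $N=i_n$. One group of arguments of $F$ consists of points $z_k$ with $k\le k_1$, and the other of points $z_k$ with $k\ge k_2$, where $k_2-k_1=i_{l+1}-i_l$. Let $i=\lfloor(k_1+k_2)/2\rfloor$. The vectors
\[\zeta^-=((\zeta_j)_{j\le i},(\zeta_j')_{j>i}),\qquad\zeta^+=((\zeta_j')_{j\le i},(\zeta_j)_{j>i})\]
are independent of each other, and each has the law of $\zeta$.

Evaluating both groups at $\zeta$ gives the single integral in \eqref{eq:fcb}. Evaluating the first at $\zeta^-$ and the second at $\zeta^+$ gives the double integral. By Proposition~\ref{prop:rep}, the difference is at most
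\[
|F|_\theta\Bigl(\sum_{k\le k_1}\bE|z_k(\zeta)-z_k(\zeta^-)|^\theta+\sum_{k\ge k_2}\bE|z_k(\zeta)-z_k(\zeta^+)|^\theta\Bigr)\le C|F|_\theta e^{-c(k_2-k_1)}.
\]

For general $\mu$, apply this estimate to $\rho(x)H(x,y)$, including time $0$ in the earlier group. This replaces $\int H(x,x)\,d\mu$ by $\iint H(x,y)\,d\mu(x)\,dm(y)$, with an error of the size allowed in \eqref{eq:fcb}. Next fix $x$ and apply the estimate to $y\mapsto\rho(y)H(x,y)$, with the groups of times $\{0\}$ and $\{i_{l+1},\dots,i_n\}$. This replaces $dm(y)$ by $d\mu(y)$, with an error of at most $C\|F\|_\theta e^{-ci_{l+1}}$. We have proved \eqref{eq:fcb}.

\subsection{Necessity of hyperbolicity on average}
For $k<n$ define
\[V(k,n)=2\max_{k\le l\le n}s_l-s_k-s_n,\qquad\Lambda(k,n)=2\max_{k\le l\le n}b_l-b_k-b_n.\]
Of the digits present at time $k$, exactly $\max s_l-s_k$ are removed by time $n$. Of those present at time $n$, exactly $\max s_l-s_n$ were inserted after time $k$. Thus $V(k,n)$ counts the digits present at exactly one of the two times. Doob's inequality gives
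\begin{equation}\label{eq:V}
\|V(k,n)\|_2\le\Lambda(k,n)+6\sqrt{n-k}.
\end{equation}

\begin{lemma}\label{lem:win}
Suppose that the left inequality in \eqref{E} holds for some $\delta>0$ and $K$, but that $(a_k)$ is not hyperbolic on average. Then there are pairs $k<n$, with $k$ and $n-k$ arbitrarily large, such that $\Lambda(k,n)\le2$.
\end{lemma}

\begin{proof}
Suppose not. Deleting finitely many parameters does not affect hyperbolicity on average. So we may assume that, for some integer $J\ge1$, we have $\Lambda(k,n)>2$ whenever $n-k\ge J$.

The number $b=\limsup b_n$ cannot be finite. Otherwise we could choose $k$ with $b_k>b-\frac12$ and $\sup_{l\ge k}b_l<b+\frac12$, and then $n\ge k+J$ with $b_n>b-\frac12$. This would give $\Lambda(k,n)<2$.

If $b=\infty$, let $t_0<t_1<\cdots$ be the times $t$ with $b_t=\max_{l\le t}b_l$. If $b=-\infty$, let them be the times with $b_t=\max_{l\ge t}b_l$. In both cases $(b_{t_i})$ is monotone and $\Lambda(t_i,t_j)=|b_{t_j}-b_{t_i}|$. As the increments of $(b_n)$ are at most $1$ in modulus, $\Lambda(t_i,t_{i+1})\le1$. Hence
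\[t_{i+1}-t_i<J\quad\text{and}\quad|b_{t_{i+J}}-b_{t_i}|>2.\]
It follows that $\pm(b_n-b_k)\ge2J^{-2}(n-k)-K'$ for some $K'$ and all $k\le n$, the sign being that of $b$. This gives \eqref{E} or \eqref{C} with suitable constants, a contradiction.
\end{proof}

Now assume \eqref{eq:fcb} for $\mu=m$. Then $\Cov(x_u^k,x_u^n)$ and $\Cov(x_c^k,x_c^n)$ are at most $Ce^{-c(n-k)}$. Apply \eqref{eq:aff}, and \eqref{eq:v0} with exponent $1$, to a shifted sequence. This gives
\[\Cov(x_u^k,x_u^n)=\frac1{12}\prod_{l=k+1}^n(\alpha_la_l+\beta_l^2)\ge\frac1{12}e^{-C(A_n-A_k)}.\]
So the left inequality in \eqref{E} holds for some $\delta>0$ and $K$.

Given the signs, $x_c^k$ and $x_c^n$ have mean $\frac12$ and are nonnegative linear combinations of independent digits, each of variance at least $\frac14$. The digit in position $\max s_l-s_k+1$ at time $k$ is in position $\max s_l-s_n+1$ at time $n$. By Jensen's inequality and \eqref{eq:V},
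\[\Cov(x_c^k,x_c^n)\ge\tfrac14\,\bE M^{-V(k,n)-2}\ge\tfrac14M^{-2-\Lambda(k,n)-6\sqrt{n-k}}.\]
If the sequence were not hyperbolic on average, Lemma~\ref{lem:win} would contradict the exponential decay of this covariance. \qed

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

We use the following bound. It is a version, for functions of independent variables, of the exchangeable pair bounds of Fang and Koike \cite{FK23}, which build on \cite{Bo20}. Appendix~\ref{sec:app} gives a direct proof.

\begin{prop}\label{prop:stein}
Let $\zeta_1,\dots,\zeta_R$ be independent. Let $Y_r=Y_r(\zeta_1,\dots,\zeta_r)$ be bounded $\bR^d$-valued functions with $\bE[Y_r\mid\zeta_1,\dots,\zeta_{r-1}]=0$. Put
\[W=\sum_rY_r,\qquad\Theta=\frac12\sum_r\nabla_rY_r\,(\nabla_rW)^{\mathrm T},\qquad Q=\sum_r|\nabla_rY_r|\,|\nabla_rW|^3.\]
Then $\bE\Theta=\bE WW^{\mathrm T}$. Moreover, for $p\ge2$ and $0<t\le1$,
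\[\cW_p(W,Z)\le C_p\bigl(\|\Theta-\bI_d\|_p+t\sqrt d+t^{-1}\|Q\|_p\bigr),\]
where $\bI_d$ is the identity matrix and $C_p$ depends only on $p$.
\end{prop}

Fix $N$. We may assume $p\ge2$. Multiplying every $g_k$ by the matrix $L^{-1}\lambda_{\min}(N)^{1/2}\Sigma_N^{-1/2}$ leaves $W_N$ unchanged. After this substitution,
\[\|g_k\|_\theta\le1,\qquad\Sigma_N=\lambda\bI_d,\]
where $\lambda$ is the original value of $\lambda_{\min}(N)/L^2$. We must show that $\cW_p(W_N,Z)\le Cd^{3/4}\lambda^{-1/2}$. No constant below depends on $d$ or $N$.

Let $S$ be the centered sum of the same observables under $m$, realized by Proposition~\ref{prop:rep}. Thus $S=\sum_{k=0}^N(\psi_k(z_k)-\bE\psi_k(z_k))$ for functions with $\|\psi_k\|_\theta\le1$.

\subsection{Change of the initial measure}
\begin{lemma}\label{lem:couple}
There is a coupling of $S_N$ and $S$ with $\|S_N-S\|_p\le C$.
\end{lemma}

\begin{proof}
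Proposition~\ref{prop:rep} and the boundedness of $X$ give $\|\,|\nabla_iz_k|^\theta\|_2\le Ce^{-2c_1|i-k|}$ for some $c_1>0$. Equip $X^{N+1}$ with the metric
\[\varrho(y,y')=\sum_{k=0}^Ne^{c_1k}|y_k-y_k'|^\theta.\]
Let $F$ be $1$-Lipschitz for $\varrho$. The integrals of $F(x^0,\dots,x^N)$ against $\mu$ and $m$ differ by the covariance of $\rho(x^0)$ and $F(x^0,\dots,x^N)$ under $m$. In case \eqref{C}, inequality \eqref{eq:cov} bounds this covariance by
\[C\sum_{i,k}e^{-2c_1i}e^{c_1k}e^{-2c_1|i-k|}\le C\sum_{i,k}e^{-c_1i-c_1|i-k|}\le C.\]
In case \eqref{E} the same computation applies, with $|N-i|$ and $N-k$ in place of $i$ and $k$ in the first two exponentials.

By Kantorovich--Rubinstein duality, the two laws of the orbit have a coupling $(y,y')$ with $\bE\varrho(y,y')\le C$. Since $X$ is bounded, $\|\,|y_k-y_k'|^\theta\|_p\le Ce^{-c_1k/p}$. Summing over $k$ and centering proves the lemma.
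\end{proof}

As $\|S_N\|_2=\sqrt{d\lambda}$, the lemma and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:var}
\|S\|_2\le\sqrt{d\lambda}+C,\qquad|\bE SS^{\mathrm T}-\lambda\bI_d|\le C(\sqrt{d\lambda}+1).
\end{equation}

\subsection{Blocks of bounded variance}
Let $\cF_j=\sigma(\zeta_0,\dots,\zeta_j)$, with $\cF_{-1}$ trivial. Put
\[D_{j,k}=\bE[\psi_k(z_k)\mid\cF_j]-\bE[\psi_k(z_k)\mid\cF_{j-1}],\qquad D_j=\sum_kD_{j,k},\]
so that $S=\sum_{j=0}^{N+1}D_j$. Proposition~\ref{prop:rep}(a) for $j\le k$, and (b) for $j>k$, give $|D_{j,k}|\le Ce^{-c|j-k|}$. In particular $|D_j|\le C$.

Let $i<j$, and let primes refer to two fixed values of $(\zeta_0,\dots,\zeta_i)$. For $k\ge(i+j)/2$, Proposition~\ref{prop:rep}(a) gives $\bE|D_{j,k}'-D_{j,k}''|\le Ce^{-c(k-i)}$. For smaller $k$ we use the uniform bound on $D_{j,k}$. Summing over $k$, we obtain
\begin{equation}\label{eq:Dj}
\bE|D_j'-D_j''|\le Ce^{-c(j-i)}.
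\end{equation}
Since $D_j$ is bounded, it follows that
\begin{equation}\label{eq:Dj2}
\bE[|D_j|^2\mid\cF_i]\le\bE|D_j|^2+Ce^{-c(j-i)}\qquad(i\le j).
\end{equation}

Partition $\{0,\dots,N+1\}$ into consecutive nonempty intervals $I_1,\dots,I_R$, ending an interval as soon as the sum of $\bE|D_j|^2$ over it reaches $1$. The last interval may have a smaller sum. By \eqref{eq:var},
\begin{equation}\label{eq:R}
\sum_{j\in I_r}\bE|D_j|^2\le C,\qquad R\le1+\bE|S|^2\le C(1+d\lambda).
\end{equation}
Set $Y_r=\sum_{j\in I_r}D_j$. For the rest of this section the independent variables are the $R$ blocks $(\zeta_j)_{j\in I_r}$, and $\nabla_r$ resamples the whole $r$th block.

\begin{lemma}\label{lem:block}
For every $q\ge2$ there are $C_q,c_q>0$ such that $\|\nabla_rY_s\|_q\le C_qe^{-c_q|r-s|}$ for all $r,s$. Consequently $\|\nabla_rS\|_q\le C_q'$ and $\|S\|_q\le C_q'\sqrt R$.
\end{lemma}

\begin{proof}
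For $r>s$ we have $\nabla_rY_s=0$. For $r<s$, let $i=\max I_r$. By \eqref{eq:Dj} and boundedness, $\|\nabla_rD_j\|_q\le Ce^{-c(j-i)/q}$ for $j\in I_s$. We sum over these $j$, using $j-i\ge s-r$.

For $r=s$ it suffices to bound $\|Y_r\|_q$. By \eqref{eq:Dj2} and \eqref{eq:R},
\[\sum_{j\in I_r,\ j\ge i}\bE[|D_j|^2\mid\cF_i]\le C\qquad(i\in I_r).\]
Conditioning successively on $\cF_{j_{n-1}},\dots,\cF_{j_1}$, we get for every integer $n\ge1$
\[\bE\Bigl(\sum_{j\in I_r}|D_j|^2\Bigr)^n\le n!\sum_{j_1\le\dots\le j_n\text{ in }I_r}\bE\bigl[|D_{j_1}|^2\cdots|D_{j_n}|^2\bigr]\le n!\,C^n.\]
Burkholder's inequality now gives $\|Y_r\|_q\le C_q$. The last assertions of the lemma follow by summing over $s$ and applying \eqref{eq:burk}.
\end{proof}

\subsection{Bounds on $\Theta$ and $Q$}
Form $\Theta$ and $Q$ as in Proposition~\ref{prop:stein} for the sum $S=\sum_rY_r$. Lemma~\ref{lem:block} with $q=4p$ gives
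\begin{equation}\label{eq:Q}
\|Q\|_p\le CR.
\end{equation}

Write $\Theta=\frac12\sum_{r,s}\Theta_{r,s}$, where $\Theta_{r,s}=\nabla_rY_r(\nabla_rY_s)^{\mathrm T}$. This is a function of $R$ independent pairs, each consisting of a block and its copy. Let $\widetilde\nabla_l$ be the difference obtained by resampling the $l$th pair. Both terms of $\nabla_rY_s$ evaluate $Y_s$ at a vector with the law of $\zeta$, and $\widetilde\nabla_l$ resamples the $l$th block of that vector. Therefore $\|\widetilde\nabla_l\nabla_rY_s\|_{2p}\le2\|\nabla_lY_s\|_{2p}$.

Together with $\|\widetilde\nabla_l\Theta_{r,s}\|_p\le2\|\Theta_{r,s}\|_p$, H\"older's inequality and Lemma~\ref{lem:block}, this gives
\[\|\widetilde\nabla_l\Theta_{r,s}\|_p\le C\min\{e^{-c|r-s|},\,e^{-c|l-r|}+e^{-c|l-s|}\}\le2Ce^{-c(|r-s|+|l-r|)/3}.\]
For the last step, use the first entry of the minimum if $|r-s|\ge|l-r|/2$, and the second otherwise. Summing over $r,s$ gives $\|\widetilde\nabla_l\Theta\|_p\le C$. By \eqref{eq:burk},
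\begin{equation}\label{eq:Theta}
\|\Theta-\bE SS^{\mathrm T}\|_p\le C\sqrt R.
\end{equation}

Suppose $\lambda\ge\sqrt d$. Apply Proposition~\ref{prop:stein} to $S/\sqrt\lambda$, with $t=d^{1/4}\lambda^{-1/2}$. By \eqref{eq:var}, \eqref{eq:R}, \eqref{eq:Q} and \eqref{eq:Theta},
\[\cW_p(S/\sqrt\lambda,Z)\le C\Bigl(\frac{\sqrt{d\lambda}}\lambda+t\sqrt d+\frac{d\lambda}{t\lambda^2}\Bigr)\le Cd^{3/4}\lambda^{-1/2}.\]
Suppose instead $\lambda<\sqrt d$. Then Lemma~\ref{lem:block} and \eqref{eq:R} give
\[\cW_p(S/\sqrt\lambda,Z)\le\lambda^{-1/2}\|S\|_p+\|Z\|_p\le C(\lambda^{-1/2}+\sqrt d)\le Cd^{3/4}\lambda^{-1/2}.\]
Finally, $\cW_p(W_N,S/\sqrt\lambda)\le C\lambda^{-1/2}$ by Lemma~\ref{lem:couple}. \qed

\begin{remark}[Optimality]\label{rem:opt}
Let $\mu=m$. Take $g_k(x)=x_u^2$ at $n$ chosen times before $N$, and $g_k=0$ at all other times. Let the gaps between the chosen times tend to infinity. By Theorem~\ref{thm:fcb}, the $n$ observations converge in law to independent copies of $U^2$, with $U$ uniform on $[0,1]$. So $\Sigma_N\to4n/45$.

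The third central moment of $U^2$ is nonzero. Expanding the characteristic function shows that the standardized sum $W$ of $n$ independent copies satisfies $|\bE\sin W|\ge cn^{-1/2}$ for large $n$. Since the sine is $1$-Lipschitz, $\cW_1(W_N,Z)\ge c\Sigma_N^{-1/2}$ for sufficiently large gaps.
\end{remark}

\section{Proof of Theorem~\ref{thm:fail}}\label{sec:fail}

\subsection{An observable that records digits}
Define $\chi_a=i-\frac{M-1}2$ in the first case of \eqref{eq:map}, and $\chi_a=\frac{M-1}2-i$ in the second. Along an orbit, this function adds each centered digit when it is inserted and subtracts it when it is removed. It is discontinuous, but the discontinuities can be removed by a coboundary.

\begin{lemma}\label{lem:cob}
There is a Lipschitz function $u\colon X\to\bR$, depending only on $M$, such that $G_a=\chi_a+u\circ f_a$ is Lipschitz on $X$. Its Lipschitz norm is bounded for $a$ in compact subsets of $(0,\frac1M)$.
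\end{lemma}

\begin{proof}
Choose a Lipschitz function $u_0\colon\bR\to\bR$ with $u_0(0)=0$, $u_0(1/M)=-M$ and $u_0(t+1)=u_0(t)-1$. Put
\[
u_1(t)=\begin{cases}1+u_0(t+1/M)&\text{if }0\le t\le1-1/M,\\ u_0(M(Mt-M+1))&\text{if }1-1/M\le t\le1.\end{cases}
\]
Both expressions vanish at $1-1/M$. Also $u_1(0)=1-M$ and $u_1(1)=-M$. So $u(x)=(1-x_u)u_0(x_c)+x_uu_1(x_c)$ is Lipschitz and satisfies $u(\cdot,1)=u(\cdot,0)-1$.

The last identity makes $G_a$ continuous across the lines $x_c=i/M$ in the region $x_u\ge Ma$. The first formula for $u_1$ makes it continuous across the lines $x_u=ia$, $1\le i<M$. At $x_u=Ma$, both one-sided limits equal $\frac{M-1}2+u_0(Mx_c)$. Thus $G_a$ is continuous. On each of the $2M$ rectangles in \eqref{eq:map}, its Lipschitz constant is at most $C/\min\{a,1-Ma\}$.
\end{proof}

We shall choose disjoint time intervals $(k_r,n_r]$, in increasing order, and numbers $\sigma_l\in[-1,1]$ that vanish outside them. In particular $\sigma_0=0$. Put
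\[g_k=\sigma_{k+1}G_{a_{k+1}}-\sigma_ku,\qquad N_r=n_r.\]
The terms containing $u$ telescope, and $\chi_a$ has mean zero. Hence, uniformly on $X$,
\begin{equation}\label{eq:tel}
S_{N_r}=\Xi_r+O(1+n_{r-1}),\qquad\Xi_r=\sum_{k_r<l\le n_r}\sigma_l\,\chi_{a_l}(x^{l-1}).
\end{equation}

For each digit, let $\sigma_{\rm in}$ and $\sigma_{\rm out}$ be the values of $\sigma_l$ at its insertion and its removal. Replace either value by zero if that event does not occur in $(k_r,n_r]$. Given the signs, $\Xi_r$ is a sum of independent centered uniform digits with coefficients $\sigma_{\rm in}-\sigma_{\rm out}$. Put
\[U_r=\sum_{\text{digits}}(\sigma_{\rm in}-\sigma_{\rm out})^2.\]

\begin{lemma}\label{lem:mix}
Suppose that $h_r\to\infty$ and $n_{r-1}=o(\sqrt{h_r})$. Suppose also that $U_r/h_r$ is bounded in $L^2$ and converges in law to a nonconstant random variable $U$. Then $\Sigma_{N_r}/h_r$ has a positive limit, and $W_{N_r}$ has a non-Gaussian limit law.
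\end{lemma}

\begin{proof}
Let $\varsigma^2=(M^2-1)/12$ be the variance of a digit. By \eqref{eq:tel} and uniform integrability, $\Sigma_{N_r}/h_r\to\varsigma^2\bE U>0$. The coefficients of the digits are bounded. So for fixed $t$, the conditional characteristic function of $\Xi_r/\sqrt{h_r}$ is
\[\exp\bigl(-(1+o(1))\,t^2\varsigma^2U_r/(2h_r)\bigr),\]
with $o(1)$ uniform in the signs. The characteristic function of $W_{N_r}$ therefore tends to $\bE\exp(-t^2U/(2\bE U))$. This is the characteristic function of a law with mean $0$ and variance $1$. By strict convexity it exceeds $e^{-t^2/2}$ for $t\ne0$.
\end{proof}

\subsection{Proof of (a)}
Since $\underline a>0$, Lemma~\ref{lem:win} applies. Choose intervals with $\Lambda(k_r,n_r)\le2$ whose lengths $h_r=n_r-k_r$ satisfy $n_{r-1}=o(\sqrt[4]{h_r})$. Let $\sigma_l=1$ on these intervals. Then $U_r=V(k_r,n_r)$. By \eqref{eq:V}, $U_r/\sqrt{h_r}$ is bounded in $L^2$. Keeping only a subsequence of the intervals, we may assume that it converges in law to some $U$.

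We have $U_r\ge|s_{n_r}-s_{k_r}|$. The increment $s_{n_r}-s_{k_r}$ has mean at most $2$ in modulus, and variance at least $4M\underline a(1-M\overline a)h_r$. By the CLT for bounded independent variables, $U$ has unbounded support. So it is not constant. Apply Lemma~\ref{lem:mix}, with $\sqrt{h_r}$ in place of $h_r$.

If $a_k=a=\frac1{2M}$ for all $k$, take $g_k=G_a-u$. Then $S_N=\sum_{l=1}^N\chi_a(x^{l-1})+O(1)$. By Donsker's theorem, $V(0,N)/\sqrt N$ converges in law to $2\max_{[0,1]}B-B(1)$, where $B$ is a standard Brownian motion. The proof of Lemma~\ref{lem:mix} now applies along all $N$. In particular, $\Sigma_N$ has order $\sqrt N$.

\subsection{Proof of (b)}
Use adjacent intervals of lengths $2h_r$, starting at time $0$, with $h_r$ growing so fast that $n_{r-1}=o(\sqrt{h_r})$. Then $N_r/h_r\to2$. Fix one interval, write $h=h_r$, and relabel its steps as $1-h,\dots,h$. Take $\alpha_l=\frac23$ for $l\le0$ and $\alpha_l=\frac13$ for $l\ge1$. Put
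\[\sigma_l=\cos\frac{l-1/2}{\sqrt h}\qquad(1-h\le l\le h).\]
Clearly $U_r\le8h$. The variable $U_r$ depends only on the signs inside the interval. To compute its law, we may therefore continue both halves indefinitely with the same parameters and set $\sigma_l=0$ outside the interval. Note that $\sigma_{1-l}=\sigma_l$.

Both $(\ve_1,\ve_2,\dots)$ and $(-\ve_0,-\ve_{-1},\dots)$ are the steps of a simple random walk with drift $\frac13$. Let $\tau_j^+$ and $\tau_j^-$ be the times at which these walks first reach $j$. The two sequences of times are independent. Each has independent, identically distributed increments, with mean $3$ and finite positive variance.

A digit inserted at a step $l\in[1,h]$ has a lifetime $\tau$ distributed as $\tau_1^+$, and
\[|\sigma_{\rm in}-\sigma_{\rm out}|\le\tau/\sqrt h+\mathbf 1_{\{l+\tau>h\}}.\]
So the expected contribution of all such digits to $U_r$ is $O(\sqrt h)$. By symmetry, the same holds for the digits removed at a step $l\le0$.

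The remaining digits that contribute are present at time $0$. The one in position $j$ is inserted at step $1-\tau_j^-$ and removed at step $\tau_j^+$. Their contribution is $\sum_{j\le h}(\sigma_{\tau_j^-}-\sigma_{\tau_j^+})^2$.

By Donsker's theorem and the Skorokhod representation, we may assume that, almost surely as $r\to\infty$,
\[\tau_j^\pm=3j+\sqrt h\,B^\pm(j/h)+o(\sqrt h)\qquad\text{uniformly in }j\le h.\]
Here $B^\pm$ are independent Brownian motions with positive variance. The contribution is then
\[\sum_{j\le h/3}\Bigl[\cos\Bigl(\frac{3j}{\sqrt h}+B^-\Bigl(\frac jh\Bigr)\Bigr)-\cos\Bigl(\frac{3j}{\sqrt h}+B^+\Bigl(\frac jh\Bigr)\Bigr)\Bigr]^2+o(h).\]

The phase $3j/\sqrt h$ completes a period in $O(\sqrt h)$ steps, over which $B^\pm(j/h)$ changes by $o(1)$ uniformly. The mean of $(\cos(\phi+s)-\cos(\phi+s'))^2$ over a period in $\phi$ is $1-\cos(s-s')$. Hence $U_r/h_r$ converges in law to
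\[U=\int_0^{1/3}\bigl(1-\cos(B^+(t)-B^-(t))\bigr)\,dt.\]
This variable is almost surely positive, and it is arbitrarily small with positive probability. So it is not constant, and Lemma~\ref{lem:mix} completes the proof. \qed

\appendix
\section{Proof of Proposition~\ref{prop:stein}}\label{sec:app}

As in \cite{OV00,LNP15,Bo20,FK23}, we bound the speed of a Gaussian interpolation between $W$ and $Z$. To exploit exchangeability we use a bounded weight, which is twice the acceptance probability of Barker's algorithm \cite{Ba65}. This avoids any truncation.

The martingale property gives $\bE[\nabla_rY_r\mid\zeta]=Y_r$. Exchanging $\zeta_r$ and $\zeta_r'$ reverses the sign of $\nabla_rY_r$. Therefore
\[\bE[\nabla_rY_r(\nabla_rW)^{\mathrm T}]=2\bE[\nabla_rY_r\,W^{\mathrm T}]=2\bE[Y_rW^{\mathrm T}],\]
and summing over $r$ gives $\bE\Theta=\bE WW^{\mathrm T}$.

Take $Z$ independent of $(\zeta,\zeta')$, and put $F_s=W\cos s+Z\sin s$ for $0<s\le\pi/2$. Differentiating $\bE\psi(F_s)$ for test functions $\psi$ shows that the laws of $F_s$ solve the continuity equation with velocity
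\[\mathbf v_s=\bE[\partial_sF_s\mid F_s]=-\sin s\;\bE[W-Z\cot s\mid F_s].\]
A weakly continuous curve of laws with finite $p$th moments that solves the continuity equation has $\cW_p$-length at most the time integral of the $L^p$ norm of its velocity \cite[Theorem~8.3.1]{AGS08}. Thus
\begin{equation}\label{eq:flow}
\cW_p(F_t,Z)\le\int_t^{\pi/2}\|\mathbf v_s\|_p\,ds.
\end{equation}

Fix $s$ and $r$, and let $h_r=\cot s\,\nabla_rW$. Consider the transformation of $(\zeta,\zeta',Z)$ that exchanges $\zeta_r$ with $\zeta_r'$ and replaces $Z$ by $Z+h_r$. It fixes $F_s$, and it reverses the signs of $h_r$ and $\nabla_rY_r$. It preserves the product of the law of $(\zeta,\zeta')$ with Lebesgue measure $dz$. It also preserves the function
\[\frac{2\phi(z)\phi(z+h_r)}{\phi(z)+\phi(z+h_r)}=\phi(z)\Bigl(1-\tanh\bigl(\tfrac12\langle h_r,z\rangle+\tfrac14|h_r|^2\bigr)\Bigr),\]
where $\phi$ is the standard normal density. Write $\xi_r=\frac12\langle h_r,Z\rangle$ and $\nu_r=\frac14|h_r|^2$. These symmetries imply
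\begin{equation}\label{eq:zero}
\bE\bigl[\nabla_rY_r\,(1+\nu_r)(1-\tanh(\xi_r+\nu_r))\bigm|F_s\bigr]=0.
\end{equation}

We have $(1+\nu_r)(1-\tanh(\xi_r+\nu_r))=1-\xi_r+E_r$, where
\[E_r=(\xi_r+\nu_r)-\tanh(\xi_r+\nu_r)-\nu_r\tanh(\xi_r+\nu_r).\]
If $|h_r|\le1$, we use $|E_r|\le|\xi_r+\nu_r|^3+\nu_r|\xi_r+\nu_r|$. Otherwise we use $|E_r|\le|\xi_r|+2\nu_r$. In both cases, for fixed $(\zeta,\zeta')$, the $L^p$ norm of $E_r$ with respect to $Z$ is at most $C_p|h_r|^3$.

Sum \eqref{eq:zero} over $r$. Since $\bE[\sum_r\nabla_rY_r\mid\zeta,Z]=W$ and $\sum_r\xi_r\nabla_rY_r=\cot s\,\Theta Z$, we obtain
\[\bE[W-Z\cot s\mid F_s]=\bE\Bigl[\cot s\,(\Theta-\bI_d)Z-\sum_rE_r\nabla_rY_r\Bigm|F_s\Bigr].\]
For a fixed matrix $\Phi$, the norm $\|\Phi Z\|_p$ is at most $C_p$ times the Hilbert--Schmidt norm of $\Phi$. Taking $L^p$ norms first in $Z$, and then in $(\zeta,\zeta')$, gives
\[\|\mathbf v_s\|_p\le C_p\bigl(\|\Theta-\bI_d\|_p+s^{-2}\|Q\|_p\bigr).\]
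By \eqref{eq:flow}, $\cW_p(F_t,Z)\le C_p(\|\Theta-\bI_d\|_p+t^{-1}\|Q\|_p)$. Finally,
\[\cos t\;\cW_p(W,Z)=\cW_p(W\cos t,Z\cos t)\le\cW_p(F_t,Z)+(\sin t+1-\cos t)\|Z\|_p.\]
Since $t\le1$ and $\|Z\|_p\le C_p\sqrt d$, the proposition follows. \qed

\end{document}
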